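\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oT}{\overline{T}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\eps}{\varepsilon}

\title{Mean field limit for one dimensional Coulomb opinion dynamics with rough influence kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider opinions on the line which attract through the Coulomb force and exchange weight through an odd kernel $S$. Ben-Porat, Carrillo and Galtung proved the mean field limit for smooth compactly supported $S$. We show that no regularity of $S$ is needed. Well-posedness, stability and the mean field limit hold, for all times and all initial probability measures, if $S$ is the sum of a measurable function bounded by $K(1+|x|^{-\alpha})$ and a function with $L^p$ norms $O(p^\beta)$, where $\alpha<1$ and $\beta\le2$. Counterexamples show that this range of $(\alpha,\beta)$ is exact. For bounded kernels we also find the optimal modulus of stability, which is $\eps\log(1/\eps)$.
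\end{abstract}

\section{Introduction}

\subsection{General background}

The subject of this paper is the behaviour, as $N\to\infty$, of the system
\begin{equation}\label{ode}
\dot x_i=\sum_{j=1}^N m_j\sgn(x_j-x_i),\qquad
\dot m_i=m_i\sum_{j=1}^N m_jS(x_j-x_i),\qquad 1\le i\le N.
\end{equation}
The $x_i\in\R$ are the \emph{opinions} and the $m_i$ are the \emph{weights}. The initial weights are positive and sum to $1$, so that the usual factor $1/N$ is included in them. The \emph{influence kernel} $S:\R\to\R$ is an odd Borel function, and $\sgn(0)=0$. The empirical measure $\mu^N_t=\sum_i m_i(t)\delta_{x_i(t)}$ is expected to converge to a solution of
\begin{equation}\label{pde}
\partial_t\mu+\partial_x(u[\mu]\mu)=\sigma[\mu]\mu,
\end{equation}
where
\[
u[\mu](x)=\int\sgn(y-x)\,d\mu(y),\qquad \sigma[\mu](x)=\int S(y-x)\,d\mu(y).
\]

Models with time dependent weights were proposed in \cite{MPP}. When the force and the influence kernel are Lipschitz, their mean field limit was obtained in \cite{AP,PD}. The closest work to ours is that of Ben-Porat, Carrillo and Galtung \cite{BCG}. For $S\in C_0^\infty(\R)$ and compactly supported data, they prove well-posedness of \eqref{pde}, stability and convergence of $\mu^N$. Following \cite{BG,LT}, they apply Kruzkov's method to the Burgers-type equation for the distribution function; see \cite{LT2} for a recent use of this approach in pressureless gas dynamics. The stability constant in \cite{BCG} depends on $\|S'\|_\infty$ and $\|S''\|_\infty$.

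Later results concern other forces. Repulsive Coulomb forces in dimension $d\ge3$ are treated in \cite{BCJ2}, with $S$ in the Schwartz class. A jump of the influence kernel at the origin is allowed in \cite{BCJ1}, for Lipschitz forces and specially prepared data. The relative entropy method of \cite{BCH} gives a short time result for bounded divergence free forces, weight laws of low regularity and smooth initial densities. It requires the weight law to be bounded as a function of the weights, which excludes the product form in \eqref{ode}. We know of no result on the mean field limit of \eqref{ode} with a discontinuous or unbounded kernel.

\subsection{Main results}

Our only assumption concerns the size of $S$. Let $\alpha,\beta\ge0$.

\medskip\noindent
\textbf{Hypothesis $(\mathbf H_{\alpha,\beta})$.} There are odd Borel functions $S_1,S_2$ and a constant $K>0$ such that $S=S_1+S_2$ and
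\[
|S_1(x)|\le K(1+|x|^{-\alpha})\quad(x\ne0),\qquad \|S_2\|_{L^p(\R)}\le Kp^\beta\quad(1\le p<\infty).
\]

Say that the mean field limit \emph{holds} for $S$ if narrow convergence of $\mu^N_0$ implies narrow convergence of $\mu^N_t$ for every $t>0$. Theorems \ref{main} and \ref{sharp} together give the following dichotomy:
\begin{center}
\emph{the mean field limit holds for every kernel satisfying $(\mathrm H_{\alpha,\beta})$\\ if and only if $\alpha<1$ and $\beta\le2$.}
\end{center}
In this range we prove that \eqref{pde} has a unique weak solution for every initial probability measure, and we give a quantitative stability estimate. The range contains all bounded measurable odd kernels, all locally integrable Riesz kernels $\sgn(x)|x|^{-\alpha}$, and kernels which are unbounded on every interval. For bounded kernels, initial data at distance $\eps$ remain at distance $C\eps\log(e/\eps)$ on bounded time intervals, and this is optimal. On the negative side, the limit fails for $S(x)=K/x$ with $K>4$. It also fails, together with uniqueness for \eqref{pde}, for a compactly supported kernel which belongs to every $L^p$ with $p<\infty$.

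The attraction is essential. If the opinions were frozen and $S(x)=\sgn(x)\mathbf 1_{|x|>1}$, two opinions at distance $1$ and two at distance $1+\eps$ would have quite different weights at time $1$. For this reason we keep to the Coulomb flux, whereas the stability estimate of \cite{BCG} for smooth kernels also allows other fluxes.

Under the Coulomb force, two opinions approach each other at a speed no smaller than the mass between them. Thus $S$ is averaged along trajectories, and a derivative of $S$ can be removed by integrating by parts in time. The use of transversality to gain uniqueness goes back at least to Bressan \cite{Br88}. Here it degenerates for neighbouring opinions as $N\to\infty$, and the resulting sums diverge. Our main observation is that the adjoint of the linearized system can be closed using only sums over pairs of opinions lying on opposite sides of a given point. Such sums converge, uniformly in $N$. Unbounded parts $S_2$ are then reached by truncation, in the spirit of Yudovich \cite{Yu}. As in Miot's work \cite{Mi} on the Vlasov--Poisson system, a second order structure enlarges the admissible growth of the $L^p$ norms.

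Section \ref{s2} constructs solutions and records the consequences of transversality. Section \ref{s3} contains the estimates for the adjoint system. Theorem \ref{main} is stated and proved in Section \ref{s4}, and the counterexamples are given in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Narrow convergence on the set $\cP(\R)$ of probability measures is metrized by
\[
d(\mu,\nu)=\inf_\pi\int\min(1,|x-y|)\,d\pi(x,y),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. Call $\varphi\in C_0^\infty(\R)$ \emph{admissible} if $\|\varphi\|_\infty\le1$ and $\|\varphi'\|_\infty\le1$. By Kantorovich duality, the supremum of $\int\varphi\,d(\mu-\nu)$ over admissible $\varphi$ lies between $d(\mu,\nu)$ and $2d(\mu,\nu)$.

In this section we assume only that, for some $\gamma\in(0,1)$,
\begin{equation}\label{weakH}
|S|\le K_0+S_*,\qquad \|S_*\|_{1/\gamma}\le K_0.
\end{equation}
If $\alpha<1$, this follows from $(\mathrm H_{\alpha,\beta})$ with $\gamma=(1+\alpha)/2$. We fix $\oT>0$ and work on $[0,T]$ with $T\le\oT$. Constants $C$ depend only on $\gamma,K_0,\oT$.

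\subsection{The particle system}

A \emph{solution} of \eqref{ode} is an absolutely continuous curve satisfying \eqref{ode} almost everywhere. We label the opinions so that $x_1(0)\le\dots\le x_N(0)$, and put
\[
w_i=m_i(0),\qquad \ell_{ij}=\ell_{ji}=w_i+\dots+w_j\quad(i\le j).
\]
For $i<j$ let $r_{ij}=x_j-x_i$ and $v_{ij}=-\dot r_{ij}$. Let $\tau_{ij}$ be the first zero of $r_{ij}$, or $T$ if there is none.

\begin{lem}
Let $\Psi\ge0$ be nonincreasing on $(0,1]$, and let $D$ be an interval of indices with $\sum_{i\in D}w_i=z$. Then
\begin{align}
\sum_j w_j\Psi(\ell_{ij})&\le2\int_0^1\Psi(s)\,ds\qquad\text{for every }i,\label{sum1}\\
\sum_{i\in D,\ j\notin D}w_iw_j\Psi(\ell_{ij})&\le2\int_0^1\min(s,z)\Psi(s)\,ds.\label{sum2}
\end{align}
\end{lem}

\begin{proof}
Divide $[0,1]$ into consecutive intervals of lengths $w_1,\dots,w_N$. If $\xi$ is in the $i$-th and $\eta$ in the $j$-th, then $|\xi-\eta|\le\ell_{ij}$. So the sums are bounded by the corresponding integrals of $\Psi(|\xi-\eta|)$. In the second integral, once $\eta-\xi=\pm s$ is fixed, $\xi$ ranges over a set of measure at most $\min(s,z)$.
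\end{proof}

\begin{prop}\label{particles}
The system \eqref{ode} has a solution on $[0,T]$. For every solution the functions $r_{ij}$ are nonnegative and nonincreasing, and
\begin{gather}
C^{-1}w_i\le m_i\le Cw_i,\qquad \Big\|\sum_jm_j|S(x_j-x_i)|\Big\|_{L^{1/\gamma}(0,T)}\le C,\label{mass}\\
v_{ij}=\mu^N_t([x_i,x_j])+\mu^N_t((x_i,x_j))\ge\ell_{ij}/C\qquad\text{on }[0,\tau_{ij}),\label{speed}\\
\|g(r_{ij})\|_{L^p(0,\tau_{ij})}\le C\ell_{ij}^{-1/p}\|g\|_p\qquad(g\text{ Borel},\ 1\le p<\infty).\label{trans}
\end{gather}
\end{prop}

\begin{proof}
\textbf{Step 1. A priori bounds.} The total weight is conserved because $S$ is odd. Consider an interval $[0,h]$, $h\le1$, on which $w_k/2\le m_k\le2w_k$ for all $k$. We have $\dot x_i=u[\mu^N_t](x_i)$, and $u[\mu^N_t]$ is nonincreasing. Hence $|x_j-x_i|$ is nonincreasing, so the order is preserved and opinions which meet stay together.

The identity in \eqref{speed} follows from the definition of $u$. It gives $v_{ij}\ge\ell_{ij}/2$, and \eqref{trans} on $[0,h]$ follows by a change of variables. By \eqref{weakH}, \eqref{sum1} and $S(0)=0$, the second bound in \eqref{mass} holds on $[0,h]$. Therefore $|\log(m_i/w_i)|\le Ch^{1-\gamma}$. This is less than $\log2$ if $h\le h_0(\gamma,K_0)$. By continuity the bounds hold on $[0,h_0]$, and restarting at most $\lceil\oT/h_0\rceil$ times proves them on $[0,T]$.

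\textbf{Step 2. Existence.} If $S$ is bounded and continuous, apply Peano's theorem up to the first collision. Then treat coinciding opinions as one, keeping their weights in fixed proportions, and repeat.

In general, truncation and Lusin's theorem give odd bounded continuous kernels $S^n$ with $\|S^n-S\|_{1/\gamma}\to0$. The bounds of Step 1 are uniform in $n$. Along a subsequence the solutions converge uniformly and the times $\tau_{ij}^n$ converge. By \eqref{speed}, the signs in \eqref{ode} converge almost everywhere, and the limit satisfies \eqref{trans}. Comparing with $S^k$ for a large fixed $k$ and using \eqref{trans}, we get $S^n(r^n_{ij})\to S(r_{ij})$ in $L^1(0,T)$. So the limit is a solution.
\end{proof}

We shall often use two consequences of \eqref{mass} and \eqref{speed}:
\begin{equation}\label{conseq}
\int_0^T|\dot m_i|\,dt\le Cw_i,\qquad \tau_{ij}-t\le Cr_{ij}(t)/\ell_{ij}\quad(t\le\tau_{ij}).
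\end{equation}

\subsection{Weak solutions}

To a continuous curve $\mu:[0,T]\to\cP(\R)$ we associate the finite measure $\rho$ on $\R$ given by
\[
\int g\,d\rho=\int_0^T\!\!\iint g(y-x)\,d\mu_t(x)\,d\mu_t(y)\,dt.
\]

\begin{defn}
The curve $\mu$ is a weak solution of \eqref{pde} if $\int|S|\,d\rho<\infty$ and \eqref{pde} holds in the sense of distributions.
\end{defn}

Empirical measures of solutions of \eqref{ode} are weak solutions. Let $F(t,x)=\mu_t((-\infty,x])-\frac12$ be the shifted distribution function. Then $u[\mu]\mu=-\partial_x(F^2)$, and \eqref{pde} is equivalent to
\begin{equation}\label{burgers}
\partial_tF-\partial_x(F^2)=\mathbf S[F],\qquad \mathbf S[F](x)=\iint_{y\le x<z}S(z-y)\,d\mu(y)\,d\mu(z).
\end{equation}
Up to the sign convention for $S$, this is the equation studied in \cite{BCG}. Since $F$ is nondecreasing, no entropy condition will be needed.

\begin{prop}\label{compact}
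If $\mu^N_0\to\mu_0$ narrowly, then a subsequence of $\mu^N$ converges in $C([0,T];\cP(\R))$ to a weak solution with initial datum $\mu_0$ and $\int|S|\,d\rho\le C$.
\end{prop}

\begin{proof}
By \eqref{mass} and $|\dot x_i|\le1$, the measures $\mu_t^N$ are tight and $d(\mu^N_t,\mu^N_s)\le C|t-s|^{1-\gamma}$. So a subsequence converges. By \eqref{trans} and \eqref{sum1},
\[
\int|g|\,d\rho^N\le C\|g\|_{1/\gamma}\qquad\text{whenever }g(0)=0.
\]
The limit $\rho$ satisfies this bound for $g\in C_c(\R\setminus\{0\})$, and hence for all Borel $g$ with $g(0)=0$. In particular $\int|S|\,d\rho\le C$. Moreover, in the source term we may replace $S$ by one of the bounded continuous kernels $S^n$ above, with an error which is small uniformly in $N$. Thus the source term passes to the limit. So does the transport term, because the distribution functions converge almost everywhere.
\end{proof}

Every weak solution retains some transversality. The proof uses an interaction functional of Glimm's type \cite{Gl}.

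\begin{lem}\label{glimm}
If $\mu$ is a weak solution and $g$ is a Borel function with $g(0)=0$, then
\[
\int|g|\,d\rho\le C\Big(1+\int|S|\,d\rho\Big)^{1/3}\|g\|_3.
\]
\end{lem}

\begin{proof}
Since $\rho$ is even, it suffices to consider even nonnegative $g\in C_c(\R\setminus\{0\})$. Put $H(x)=\int_0^{|x|}g^3$, and write $u=u[\mu_t]$, $\sigma=\sigma[\mu_t]$. By the product rule, $\mu_t\otimes\mu_t$ solves the continuity equation with velocity $(u(x),u(y))$ and growth rate $\sigma(x)+\sigma(y)$. Test it with $H(y-x)$. As $u$ is nonincreasing, we obtain
\[
\int_0^T\!\!\iint g^3(y-x)|u(y)-u(x)|\,d\mu_t\,d\mu_t\,dt\le\|g\|_3^3\Big(1+2\int|S|\,d\rho\Big).
\]
If $x<y$ are the quantiles of $\mu_t$ at levels $\xi,\eta$, then $u(x)-u(y)\ge\mu_t([x,y])\ge\eta-\xi$. Hence $\iint_{x\ne y}|u(y)-u(x)|^{-1/2}\,d\mu_t\,d\mu_t\le C$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Smooth kernels}

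For a function or a measure $f$ on $\R$, let $\|f\|_*=\int e^{-|x|}|f|$. For probability measures with shifted distribution functions $F,\widetilde F$, put $d_*(\mu,\widetilde\mu)=\|F-\widetilde F\|_*$. This distance also metrizes narrow convergence. The next lemma is the classical duality argument for compressive coefficients; see \cite{BJ}.

\begin{lem}\label{linear}
Let $a(t,x)$ be measurable and nonincreasing in $x$, with $|a|\le1$. Let $f\in C([0,h];L^1_{\rm loc})$ be bounded and solve $\partial_tf+\partial_x(af)=g$, where the $g(t)$ are measures. Then
\[
\|f(h)\|_*\le e^h\Big(\|f(0)\|_*+\int_0^h\|g(t)\|_*\,dt\Big).
\]
\end{lem}

\begin{proof}
Let $\psi\in C_0^\infty(\R)$ with $|\psi|\le e^{-|x|}$. Mollify $a$, and solve $\partial_t\psi^\eps+a^\eps\partial_x\psi^\eps=0$ with $\psi^\eps(h)=\psi$. The forward flow of $a^\eps$ is $1$-Lipschitz and has speed at most $1$. So $|\psi^\eps|\le e^{h-|x|}$, $|\partial_x\psi^\eps|\le\|\psi'\|_\infty$, and the supports are uniformly bounded. Test the equation with $\psi^\eps$. The error $\iint(a-a^\eps)f\partial_x\psi^\eps$ tends to zero, and we take the supremum over $\psi$.
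\end{proof}

Let $S$ be smooth and supported in $[-R,R]$. Integration by parts in \eqref{burgers} gives
\[
|\mathbf S[F]-\mathbf S[\widetilde F]|(x)\le2\|S\|_\infty|F-\widetilde F|(x)+\|S'\|_\infty\int_{x-R}^{x+R}|F-\widetilde F|,
\]
so $\mathbf S$ is Lipschitz for $\|\cdot\|_*$. Apply Lemma \ref{linear} with $f=F-\widetilde F$ and $a=-F-\widetilde F$, and then Gronwall's lemma. Together with Proposition \ref{compact}, this shows that weak solutions form a semigroup $\cT_t$ on $\cP(\R)$. The maps $\cT_t$, $t\le\oT$, are Lipschitz for $d_*$, with a constant depending on $S$.

\section{The adjoint system}\label{s3}

In this section $0\le\alpha<1$, $\gamma=(1+\alpha)/2$ and $\lambda\ge2$. The kernel $S\in C_0^\infty(\R)$ is odd and satisfies
\begin{equation}\label{trunc}
|S(x)|\le K(1+|x|^{-\alpha})+B(x),\qquad 0\le B\le\lambda,\qquad \|B\|_p\le Kp^2\quad(1\le p<\infty),
\end{equation}
where $B$ is even and $B(0)=0$. Constants $C$ depend only on $\alpha,K,\oT$. In particular, those of Proposition \ref{particles} do not depend on $\lambda$. The letter $L$ denotes a quantity of the form
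\[
L=L(\lambda,T)=\lambda^C\exp\big(C\sqrt{T\lambda\log\lambda}\big).
\]
We also put
\[
\Omega(z)=\int_0^1\min(s,z)s^{-1-\alpha}\,ds\qquad(z\ge0).
\]
This function is concave, nondecreasing, and constant on $[1,\infty)$. On $[0,1]$ it equals $z\log(e/z)$ if $\alpha=0$, and is comparable to $z^{1-\alpha}$ if $\alpha>0$. Our aim is the following estimate, which involves no derivative of $S$.

\begin{prop}\label{uniform}
For all $\mu,\nu\in\cP(\R)$ and $0<T\le\oT$,
\[
d(\cT_T\mu,\cT_T\nu)\le L\min\big\{\|\mu-\nu\|_{TV},\ \Omega(d(\mu,\nu))\big\}.
\]
\end{prop}

Fix an admissible $\varphi$ and a solution of \eqref{ode} with distinct initial opinions. Let $(P_i,q_i)$ solve the linear system
\begin{equation}\label{adj}
\begin{cases}
\dot P_i=-\sum_jm_im_jq_{ij}S'(x_j-x_i),&P_i(T)=m_i(T)\varphi'(x_i(T)),\\[2pt]
\dot q_i=\sum_jP_j\sgn(x_j-x_i)+\sum_jm_jq_{ij}S(x_j-x_i),&q_i(T)=\varphi(x_i(T)),
\end{cases}
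\end{equation}
where $q_{ij}=q_j-q_i$. Put $p_i=P_i/m_i$. If $x_i(T)=x_j(T)$, then on $[\tau_{ij},T]$ the pair $(p_j-p_i,q_{ij})$ solves a homogeneous linear system with zero final value, so it vanishes there. In all cases, therefore,
\begin{equation}\label{end}
|q_{ij}(\tau_{ij})|\le\min(2,r_{ij}(\tau_{ij})).
\end{equation}

We first check that \eqref{adj} computes derivatives correctly, in spite of the collisions.

\begin{lem}\label{deriv}
Let $(\widetilde x,\widetilde m)$ be a solution with the same initial opinions and with initial weights $\widetilde w_i$. As $\delta=\max_i|\widetilde w_i-w_i|\to0$,
\[
\int\varphi\,d(\widetilde\mu^N_T-\mu^N_T)=\sum_iq_i(0)(\widetilde w_i-w_i)+O(\delta^2).
\]
Here the implied constant may depend on $S$, $\varphi$ and the fixed solution.
\end{lem}

\begin{proof}
Put $y=\widetilde x-x$, $n=\widetilde m-m$ and $e_{ij}=\sgn(\widetilde x_j-\widetilde x_i)-\sgn(x_j-x_i)$. Then
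\begin{align*}
\dot y_i&=\sum_jn_j\sgn(x_j-x_i)+\sum_j\widetilde m_je_{ij},\\
\dot n_i&=\sum_j\big[(n_im_j+m_in_j)S(x_j-x_i)+m_im_jS'(x_j-x_i)(y_j-y_i)\big]+O(|y|^2+|n|^2).
\end{align*}
Since $\sgn$ is odd and nondecreasing, $\sum_{i,j}m_im_jy_ie_{ij}\le0$. Gronwall's lemma for $\sum_i(m_iy_i^2+n_i^2)$ gives $y,n=O(\delta)$. By \eqref{adj},
\[
\frac d{dt}\sum_i(P_iy_i+q_in_i)=\sum_{i<j}\big[m_im_j(p_i-p_j)+O(\delta)\big]e_{ij}+O(\delta^2).
\]
We have $e_{ij}\ne0$ only when exactly one of $r_{ij},\widetilde r_{ij}$ vanishes. Both are then $O(\delta)$, so by \eqref{speed} these times form a set of measure $O(\delta)$. Also $p_i-p_j=O(r_{ij})$. Indeed, this holds on $[\tau_{ij},T]$, and it extends to earlier times by \eqref{conseq} because $p$ is Lipschitz. Hence the right side has integral $O(\delta^2)$. Taylor's formula at time $T$ gives the result.
\end{proof}

We take the identity in \eqref{speed} as the definition of $v_{ij}(t)$ for every $t<\tau_{ij}$. This makes $v_{ij}$ right continuous, with finitely many jumps.

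\begin{lem}\label{bv}
The supremum and the total variation of $1/v_{ij}$ on $[0,\tau_{ij})$ are at most $C/\ell_{ij}$. Those of $m_j/v_{ij}$ are at most $Cw_j/\ell_{ij}$, and likewise for $m_i/v_{ij}$. Those of $g_{ij}=m_im_j/v_{ij}$ are at most $Cw_iw_j/\ell_{ij}$.
\end{lem}

\begin{proof}
By \eqref{mass}, \eqref{speed} and \eqref{conseq}, it suffices to bound the variation of $1/v_{ij}$. Between collisions, $v_{ij}=\sum_kc_km_k$ with constants $c_k\in\{0,1,2\}$. If $c_k\ne0$, then $x_k\in[x_i,x_j]$, and so $v_{ij}\ge\max(\ell_{ij},\ell_{ik})/C$. By \eqref{conseq} and \eqref{sum1}, the continuous part of the variation is at most
\[
C\sum_kw_k\max(\ell_{ij},\ell_{ik})^{-2}\le C/\ell_{ij}.
\]
For the jumps, let $M(t)$ and $I(t)$ be the sums of the $w_k$ over $x_k(t)\in[x_i,x_j]$ and over $x_k(t)\in(x_i,x_j)$, respectively. Then $M$ is nondecreasing, $I$ is nonincreasing, and $I\le\ell_{ij}\le M\le Cv_{ij}$. The jump of $1/v_{ij}$ at time $t$ has size at most
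\[
C\Big(\frac1{M(t-)}-\frac1{M(t)}\Big)+C\,\frac{I(t-)-I(t)}{\ell_{ij}^2},
\]
and these bounds sum to at most $C/\ell_{ij}$.
\end{proof}

If $Z$ is Lipschitz, $g$ is right continuous with bounded variation, and $t<\tau=\tau_{ij}$, then integration by parts gives
\begin{equation}\label{ibp}
\Big|\int_t^\tau gq_{ij}\dot Z\,ds\Big|\le\|g\|_\infty\Big(|q_{ij}Z|(t)+|q_{ij}Z|(\tau)+\int_t^\tau|\dot q_{ij}Z|\,ds\Big)+\int_{(t,\tau)}|q_{ij}Z|\,|dg|.
\end{equation}
We shall apply this to the terms in the formula
\begin{equation}\label{PJ}
P_i(t)=P_i(T)+\sum_jJ_{ij}(t),\qquad J_{ij}(t)=\int_t^Tm_im_jq_{ij}S'(x_j-x_i)\,ds=-J_{ji}(t).
\end{equation}
For $i<j$, $J_{ij}(t)$ vanishes if $t\ge\tau_{ij}$. Otherwise $|J_{ij}(t)|$ is the left side of \eqref{ibp} with $g=g_{ij}$ and $Z=S(r_{ij})$.

\begin{lem}\label{key}
For every $k$ we have $|q_k|+|\dot q_k|\le L$ almost everywhere on $[0,T]$.
\end{lem}

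\begin{proof}
\textbf{Step 1. A weighted norm.} Put
\[
b=\Big(\sum_{i<j}w_iw_jB(r_{ij})^3\Big)^{1/3},\qquad b_k=b+\sum_jw_jB(x_j-x_k).
\]
Then $b_k\le2\lambda$. Minkowski's inequality, \eqref{trans} and \eqref{sum1} give $\|b_k\|_{L^p(0,T)}\le C_p$ for $6\le p<\infty$, hence for all finite $p$, independently of $\lambda$. Next, define a measure on $(0,T)$ by
\[
\omega=\sum_{i<j:\ \ell_{ij}\ge1/\lambda}\mathbf 1_{(0,\tau_{ij})}|dg_{ij}|.
\]
By Lemma \ref{bv} and \eqref{sum1}, its mass is at most $C\log\lambda$. For parameters $\kappa\ge1$ and $\kappa'>0$, let
\[
W(t)=\exp\big(\kappa(T-t)+\kappa'\omega((t,T))\big).
\]
Since $\int_{(t,T)}e^{\kappa'\omega((s,T))}d\omega(s)\le\int_0^{\omega((t,T))}e^{\kappa'y}dy$, we have
\begin{equation}\label{W}
\int_{(t,T)}W\,d\omega\le W(t)/\kappa',\qquad W(s)\le e^{-\kappa(s-t)}W(t)\quad(s\ge t).
\end{equation}
Let $Q$ be the least number in $[\lambda,\infty)$ such that
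\[
|\dot q_k|\le Q(\kappa+b_k^2)W\qquad\text{almost everywhere, for all }k.
\]
It exists because $\dot q$ is bounded. We shall choose $\kappa,\kappa'$ so that $Q=\lambda$. The constants below do not depend on these parameters.

\textbf{Step 2. One pair of opinions.} By \eqref{W} and the bounds on $b_k$,
\begin{equation}\label{norms}
\|\dot q_k\|_{L^1(t,T)}\le CQW(t),\qquad \|\dot q_k\|_{L^{1/(1-\gamma)}(t,T)}\le C\kappa^\gamma QW(t).
\end{equation}
Let $t<\tau_{ij}$. By \eqref{end}, \eqref{conseq} and H\"older's inequality,
\[
|q_{ij}(t)|\le CQW(t)\min\big\{1,(\kappa r_{ij}(t)/\ell_{ij})^\gamma\big\}.
\]
As $\gamma>\alpha$, it follows that
\begin{equation}\label{qS}
|q_{ij}S(r_{ij})|\le CQW\big[(\kappa/\ell_{ij})^\gamma+B(r_{ij})\big].
\end{equation}
At time $\tau_{ij}$ the left side is at most $C\lambda\le CQ$, by \eqref{end}. Moreover, \eqref{trans} bounds the norm of $S(r_{ij})$ in $L^{1/\gamma}(0,\tau_{ij})$ by $C\ell_{ij}^{-\gamma}$. So \eqref{norms} gives
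\[
\int_t^{\tau_{ij}}|\dot q_{ij}S(r_{ij})|\,ds\le CQW(t)(\kappa/\ell_{ij})^\gamma.
\]
Inserting these bounds and Lemma \ref{bv} in \eqref{ibp}, we find
\begin{equation}\label{J}
|J_{ij}(t)|\le CQW(t)\frac{w_iw_j}{\ell_{ij}}\big[(\kappa/\ell_{ij})^\gamma+B(r_{ij}(t))\big]+CQ\lambda\int_{(t,\tau_{ij})}W\,|dg_{ij}|.
\end{equation}

\textbf{Step 3. Summation across a point.} Let $\Pi_k=P_1+\dots+P_k$. By the antisymmetry in \eqref{PJ},
\[
\Pi_k(t)=\Pi_k(T)+\sum_{i\le k<j}J_{ij}(t),\qquad |\Pi_k(T)|\le1.
\]
For sums over $i\le k<j$, inequality \eqref{sum2} gives
\[
\sum\frac{w_iw_j}{\ell_{ij}^{1+\gamma}}\le C,\qquad
\sum\frac{w_iw_j}{\ell_{ij}}B(r_{ij})\le b\Big(\sum\frac{w_iw_j}{\ell_{ij}^{3/2}}\Big)^{2/3}\le Cb,\qquad
\sum_{\ell_{ij}<1/\lambda}\frac{w_iw_j}{\ell_{ij}}\le\frac2\lambda.
\]
In the last term of \eqref{J}, use the third of these bounds for the pairs with $\ell_{ij}<1/\lambda$, and \eqref{W} for the others. This yields
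\[
|\Pi_k|\le CQW(\kappa^\gamma+b+\lambda/\kappa').
\]

\textbf{Step 4. Choice of the parameters.} Since the opinions are ordered, the first sum in the equation for $\dot q_k$ has modulus at most $3\max_l|\Pi_l|$. The second is controlled by \eqref{qS} and \eqref{sum1}. Hence
\[
|\dot q_k|\le C_0QW(\kappa^\gamma+b_k+\lambda/\kappa').
\]
Choose $\kappa_0\ge1$ so that $C_0(\kappa^\gamma+y)\le(\kappa+y^2)/4$ for all $\kappa\ge\kappa_0$ and $y\ge0$. Take
\[
\kappa=\kappa_0+\min\big\{\lambda,\sqrt{\lambda\log\lambda/T}\big\},\qquad \kappa'=4C_0\lambda/\kappa.
\]
Then $|\dot q_k|\le\frac12Q(\kappa+b_k^2)W$, and minimality forces $Q=\lambda$. Finally, $\kappa+b_k^2\le C\lambda^2$ and $W\le\exp(\kappa T+C\lambda\log\lambda/\kappa)\le L$. This bounds $\dot q_k$, and hence $q_k$.
\end{proof}

\begin{lem}\label{modulus}
For $i<j$ we have $|q_{ij}(0)|\le L\,\Omega(r_{ij}(0))$.
\end{lem}

\begin{proof}
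Write $\lesssim$ for inequality up to a factor of the form $L$. Let $\Phi(r)=1+r^{-\alpha}$, so that $|S(r)|\le C\lambda\Phi(r)$ for $r>0$. For every pair $k<l$, Lemma \ref{key}, \eqref{end} and \eqref{conseq} give $|q_{kl}|\lesssim\min(1,r_{kl}/\ell_{kl})$ and
\begin{equation}\label{crude}
\sup_{[0,\tau_{kl})}|q_{kl}|\Phi(r_{kl})+\int_0^{\tau_{kl}}|\dot q_{kl}|\Phi(r_{kl})\,dt\lesssim\ell_{kl}^{-\alpha}.
\end{equation}
By \eqref{ibp}, $|J_{kl}|\lesssim w_kw_l\ell_{kl}^{-1-\alpha}$. So \eqref{PJ} and \eqref{sum2} give, for every interval of indices $D$,
\begin{equation}\label{PD}
\Big|\sum_{k\in D}P_k\Big|\lesssim\Omega\Big(\sum_{k\in D}w_k\Big).
\end{equation}

Fix $i<j$ and put $\eps=r_{ij}(0)$. Note that $r_{ij}\le\eps$ and $\int_0^Tv_{ij}\,dt\le\eps$. Before $\tau_{ij}$,
\[
\dot q_{ij}=-\sum_{x_k\in[x_i,x_j]}P_k-\sum_{x_k\in(x_i,x_j)}P_k+\sum_km_k\big[q_{jk}S(x_k-x_j)-q_{ik}S(x_k-x_i)\big].
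\]
The first two sums are $\lesssim\Omega(v_{ij})$, by \eqref{PD}, \eqref{mass} and \eqref{speed}. By \eqref{crude} and \eqref{sum1}, the terms $i\le k\le j$ of the last sum contribute
\[
\lesssim\int_0^{\ell_{ij}}s^{-\alpha}\,ds\le\Omega(\ell_{ij})\le C\Omega(v_{ij}).
\]
Jensen's inequality gives $\int_0^T\Omega(v_{ij})\,dt\le T\Omega(\eps/T)\le C\Omega(\eps)$.

A term with $k>j$ equals $A_k-m_kq_{ij}S(r_{ik})$, where $A_k=m_kq_{jk}[S(r_{jk})-S(r_{ik})]$. The function $A_k$ vanishes after $\min(\tau_{ij},\tau_{jk})$. Since $\Phi(r_{ik})\le\Phi(r_{jk})$, we have $|A_k|\lesssim w_k\ell_{jk}^{-\alpha}$. For a second bound, put $Z=\int_{r_{jk}}^{r_{ik}}S(r)\,dr$. Before $\tau_{jk}$,
\[
|Z|\le C\lambda\eps\Phi(r_{jk}),\qquad A_k=\frac{m_k}{v_{jk}}q_{jk}\big[\dot Z+v_{ij}S(r_{ik})\big].
\]
Apply \eqref{ibp}, Lemma \ref{bv} and \eqref{crude} to the term with $\dot Z$. For the other term use \eqref{crude} and $\int v_{ij}\le\eps$. Combining the two bounds, we get
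\[
\Big|\int_t^TA_k\,ds\Big|\lesssim w_k\min(\ell_{jk},\eps)\ell_{jk}^{-1-\alpha}.
\]
By \eqref{sum1}, the sum over $k>j$ is $\lesssim\Omega(\eps)$. The terms with $k<i$ are symmetric. With \eqref{end} we arrive at
\[
|q_{ij}(t)|\le L\Omega(\eps)+\int_t^T|q_{ij}|\sum_km_k\big(|S(x_k-x_i)|+|S(x_k-x_j)|\big)\,ds.
\]
By \eqref{mass}, Gronwall's lemma costs only a factor $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Suppose first that $\mu$ and $\nu$ have finite support, and place one opinion at each point of the union of the supports. The function $s\mapsto\int\varphi\,d\cT_T((1-s)\mu+s\nu)$ is continuous on $[0,1]$. By Lemma \ref{deriv} it is differentiable on $(0,1)$, with derivative
\[
\sum_iq_i(0)\,(\nu-\mu)(\{x_i(0)\}),
\]
where $q$ is the adjoint state for the given $s$. Lemma \ref{key} bounds this by $L\|\mu-\nu\|_{TV}$. Lemma \ref{modulus} bounds it by $L\int\Omega(|x-y|)\,d\pi$ for every coupling $\pi$, hence by $L\Omega(d(\mu,\nu))$ by Jensen's inequality.

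In general, push $\mu$ and $\nu$ forward by the same finite valued maps, converging pointwise to the identity. This does not increase the total variation distance, and $\cT_T$ is narrowly continuous.
\end{proof}

\section{The Mean Field Limit}\label{s4}

We now compare a weak solution for a rough kernel with the semigroup of a smooth one. The next lemma is a variant of the error formula for Lipschitz semigroups \cite{Br00}. The difference is that the defect is measured in total variation, so that the constant is that of Proposition \ref{uniform}.

\begin{lem}\label{error}
Let $\mu$ be a weak solution on $[0,T]$ for a kernel $S$. Let $\widehat S\in C_0^\infty(\R)$ be odd and satisfy \eqref{trunc}, and let $\cT$ be its semigroup. Then
\[
d(\mu_T,\cT_T\mu_0)\le L(\lambda,T)\int|S-\widehat S|\,d\rho.
\]
\end{lem}

\begin{proof}
Let $\widehat\sigma$ and $\widehat{\mathbf S}$ be the operators associated with $\widehat S$. For almost every $t$, the measure $e_t=(\sigma[\mu_t]-\widehat\sigma[\mu_t])\mu_t$ is finite and has integral zero. Also $\int_0^T\|e_t\|_{TV}\,dt\le\int|S-\widehat S|\,d\rho$. Put $E_t(x)=e_t((-\infty,x])$, so that
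\[
\partial_tF-\partial_x(F^2)=\widehat{\mathbf S}[F]+E.
\]
Lemma \ref{linear} and Gronwall's lemma give, for every $\nu\in\cP(\R)$,
\begin{equation}\label{local}
d_*(\mu_{t+s},\cT_s\nu)\le C_{\widehat S}\Big(d_*(\mu_t,\nu)+\int_t^{t+s}\|E_\tau\|_*\,d\tau\Big).
\end{equation}
Fix an admissible $\varphi$. The map $\nu\mapsto\int\varphi\,d\cT_t\nu$ is Lipschitz for $d_*$, uniformly in $t\le T$. So \eqref{local} shows that $U(t)=\int\varphi\,d\cT_{T-t}\mu_t$ is absolutely continuous.

Let $t$ be a Lebesgue point of $E:[0,T]\to L^1(e^{-|x|}dx)$ at which $e_t$ is as above. Let $\nu_s$ be the positive part of $\mu_t+se_t$, normalized to have mass one. Since $e_t\ll\mu_t$,
\[
\|\nu_s-\mu_t-se_t\|_{TV}=o(s)\qquad\text{as }s\downarrow0.
\]
For $0\le\tau\le s$, let $\widehat F(\tau)$ be the shifted distribution function of $\cT_\tau\nu_s$, and put
\[
a=-F(t+\tau)-\widehat F(\tau),\qquad f=F(t+\tau)-\widehat F(\tau)+(s-\tau)E_t.
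\]
Then $\|f(0)\|_*=o(s)$ and
\[
\partial_\tau f+\partial_x(af)=\big(\widehat{\mathbf S}[F(t+\tau)]-\widehat{\mathbf S}[\widehat F(\tau)]\big)+(E_{t+\tau}-E_t)+(s-\tau)\partial_x(aE_t).
\]
The first term on the right has norm $O(s)$ by \eqref{local}. So does the third, because $a$ and $E_t$ have bounded variation in $x$. The norm of the second has integral $o(s)$ over $[0,s]$. Lemma \ref{linear} now gives $d_*(\mu_{t+s},\cT_s\nu_s)=\|f(s)\|_*=o(s)$. By Proposition \ref{uniform},
\[
|U(t+s)-U(t)|=\Big|\int\varphi\,d(\cT_{T-t}\nu_s-\cT_{T-t}\mu_t)\Big|+o(s)\le Ls\|e_t\|_{TV}+o(s).
\]
Thus $|U'(t)|\le L\|e_t\|_{TV}$ almost everywhere. Integrate, and take the supremum over $\varphi$.
\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{main}
Let $S$ satisfy $(\mathrm H_{\alpha,2})$ with $0\le\alpha<1$, and let $\oT>0$.

1. (Well-posedness) For every $\mu_0\in\cP(\R)$, equation \eqref{pde} has exactly one weak solution on $[0,\oT]$ starting from $\mu_0$. The system \eqref{ode} has exactly one solution for every initial configuration.

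2. (Stability) There are $C,c>0$, depending only on $\alpha,K,\oT$, such that any two weak solutions with $d(\mu_0,\widetilde\mu_0)=\eps>0$ satisfy
\begin{equation}\label{stab1}
\sup_{t\le\oT}d(\mu_t,\widetilde\mu_t)\le C\exp(-|\log\eps|^c).
\end{equation}
If $S_2=0$, then
\begin{equation}\label{stab2}
\sup_{t\le\oT}d(\mu_t,\widetilde\mu_t)\le
\begin{cases}C\eps\log(e/\eps),&\alpha=0,\\ C\eps^{1-\alpha},&0<\alpha<1.\end{cases}
\end{equation}

3. (Mean field limit) If $\mu^N_0\to\mu_0$ narrowly, then $\sup_{t\le\oT}d(\mu^N_t,\mu_t)\to0$, at the rate given by part 2 with $\eps=d(\mu_0^N,\mu_0)$.
\end{thm}

\begin{proof}
Existence follows from Propositions \ref{particles} and \ref{compact}. Let $\mu,\widetilde\mu$ be weak solutions, and put $D(t)=d(\mu_t,\widetilde\mu_t)$ and $\overline\rho=\rho+\widetilde\rho$.

\textbf{Step 1. Approximation of the kernel.} Let $\lambda\ge2$ and $S_2^\lambda=S_2\mathbf 1_{|S_2|\le\lambda}$. For $p\ge3$ we have $\|S_2-S_2^\lambda\|_3\le\lambda(Kp^2/\lambda)^{p/3}$. Take $p=\sqrt{\lambda/(eK)}$ when $\lambda$ is large. Lemma \ref{glimm} gives
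\[
\int|S_2-S_2^\lambda|\,d\overline\rho\le C'e^{-c_0\sqrt\lambda},
\]
where $c_0=c_0(K)>0$, and $C'$ depends also on an upper bound for $\int|S|\,d\overline\rho$. The same lemma shows that $S_2$, and hence $S_1$, belongs to $L^1(\overline\rho)$.

Both functions vanish at $0$. After cutting off near $0$ and near infinity, Lusin's theorem and mollification let us approximate $S_1$ in $L^1(\overline\rho)$ by $(1+|x|^{-\alpha})\zeta_1$, and $S_2^\lambda$ in $L^1(\overline\rho+dx)$ by $\zeta_2$. Here $\zeta_1,\zeta_2\in C_0^\infty(\R\setminus\{0\})$ are odd, $|\zeta_1|\le K$ and $|\zeta_2|\le\lambda$. If the approximation error $\eta$ is small enough, then
\[
\|\zeta_2\|_p\le Kp^2+2\lambda\eta^{1/p}\le2Kp^2\qquad\text{for all }p\ge1.
\]
So $\widehat S=(1+|x|^{-\alpha})\zeta_1+\zeta_2$ satisfies \eqref{trunc} with $B=|\zeta_2|$ and with $2K$ in place of $K$. Apply Lemma \ref{error} to both solutions on $[t,t+h]$, use Proposition \ref{uniform}, and let $\eta\to0$. We obtain
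\begin{equation}\label{step}
D(t+h)\le\lambda^Ce^{C\sqrt{h\lambda\log\lambda}}\big(\Omega(D(t))+C'e^{-c_0\sqrt\lambda}\big).
\end{equation}
If $S_2=0$, the last term is absent, and the choice $\lambda=2$, $t=0$ proves \eqref{stab2}.

\textbf{Step 2. Iteration.} Let $\theta=(1-\gamma)/2$, so that $\Omega(y)\le Cy^{2\theta}$. Suppose that $D(t)\le e^{-z}$, and take $\lambda=(z/c_0)^2$ in \eqref{step}. If $h\le c_1/\log z$ with $c_1$ small, then $C\sqrt{h\lambda\log\lambda}\le\theta z/2$ for large $z$. Hence, for all sufficiently large $z$,
\[
D(t)\le e^{-z}\quad\Longrightarrow\quad D(t+h)\le e^{-\theta z}\quad\text{for }0\le h\le c_1/\log z.
\]
Apply this $n=\lfloor\log z/(2\log(1/\theta))\rfloor$ times in succession. The exponents $z,\theta z,\dots,\theta^nz$ are all at least $\sqrt z$. The time covered is at least $nc_1/\log z$, which is bounded below by some $h_1>0$ independent of $z$. Thus, for large $z$,
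\[
D(t)\le e^{-z}\quad\Longrightarrow\quad D\le e^{-\sqrt z}\quad\text{on }[t,t+h_1]\cap[0,\oT].
\]
Repeating this, we find that $D(0)\le e^{-z}$ implies $D\le\exp(-z^c)$ on $[0,\oT]$ for large $z$, with $c=2^{-\lceil\oT/h_1\rceil}$.

\textbf{Step 3. Conclusion.} If $D(0)=0$, we let $z\to\infty$ and obtain uniqueness. Every weak solution is therefore given by Proposition \ref{compact}, so $C'$ depends only on $\alpha,K,\oT$. Since $D\le1$, Step 2 gives \eqref{stab1}. Part 3 follows because empirical measures are weak solutions.

Finally, two solutions of \eqref{ode} with the same data have the same empirical measure. Their opinions agree because $u[\mu^N_t]$ is nonincreasing. Their weights then solve the same linear equations with integrable coefficients, so they agree too.
\end{proof}

\begin{rem}
Solutions with data supported in $[-R,R]$ stay supported there, since this is true for \eqref{ode}. For such solutions $d\le W_1=\|F-\widetilde F\|_1\le\max(1,2R)\,d$, so the theorem holds in the distance used in \cite{BCG}. In particular, $N$ equal weights placed at the quantiles of a compactly supported $\mu_0$ give an error $O(\log N/N)$ for every bounded odd Borel kernel.
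\end{rem}

\section{Optimality}\label{s5}

To show that the mean field limit fails, it suffices to find two sequences of empirical measures which have the same limit at time $0$ and stay apart at some later time. Interlacing them gives a sequence which does not converge. The examples below contain large weights, but these can be split into small weights carried by coinciding opinions.

\begin{thm}\label{sharp}
1. There are a bounded odd kernel, constants $T,c>0$, and pairs of particle solutions at initial distances $0<\eps_n\to0$ whose distances at time $T$ are at least $c\,\eps_n\log(e/\eps_n)$.

2. There is a compactly supported odd kernel, smooth away from $\pm1$, with $\|S\|_p\le Cp^2\log^4(2p)$ for all $1\le p<\infty$, for which the mean field limit fails. For this kernel, \eqref{pde} has two different weak solutions with the same compactly supported initial datum.

3. The mean field limit fails for $S(x)=K/x$, $S(0)=0$, whenever $K>4$.
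\end{thm}

Parts 2 and 3 exclude $\beta>2$ and $\alpha\ge1$, respectively. We do not claim that \eqref{stab1}, or the exponent $1-\alpha$ in \eqref{stab2} for $\alpha>0$, is optimal. In the first two examples a parameter $\iota\in\{0,1\}$ distinguishes the two solutions, and the opinions are not labelled in increasing order.

\subsection{The logarithm}

\begin{proof}[Proof of part 1]
On $(0,\infty)$ let $S$ be the indicator function of $\bigcup_{k\ge1}(1+2^{-k},1+\frac32 2^{-k})$. Put $T=1/32$ and $h=2^{-n}T/2$. Place a weight $2^{-n}$ at $x_0=-\iota h$, and a weight $2^{-k}$ at $x_k=1+2^{-k}$ for $1\le k\le n$. The two initial measures are at distance $\eps_n\le2^{-n}h=4^{-n}/64$.

On $[0,T]$ the weights change by a factor of at most $e^T<4/3$. Before any collision, $r_k=x_k-x_0$ decreases at a speed $v_k$ with
\[
2^{-k-1}\le m_k\le v_k\le4\cdot2^{-k}.
\]
So $r_k$ stays in $[1+\frac78 2^{-k},1+2^{-k}+\iota h]$. These intervals are disjoint, and there are no collisions. If $\iota=0$, all the weights are constant. If $\iota=1$, each $r_k$ crosses an interval of length $h$ on which $S=1$, and
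\[
\log\frac{m_0(T)}{m_0(0)}=\sum_{k=1}^n\int_0^Tm_kS(r_k)\,dt\ge\frac{nh}8.
\]
Testing with the function $\min(\max(x,\frac14),\frac34)$ shows that the distance at time $T$ is at least $n2^{-n}h/16$. This proves the claim.
\end{proof}

\subsection{The exponent $\beta$}

The kernel will be the derivative of a sum of narrow bumps. Crossing a bump has no net effect to first order, unless a collision takes place during the crossing. We arrange that the effect of one such collision moves the next collision onto the next, larger, bump.

\begin{proof}[Proof of part 2]
\textbf{Step 1. The kernel and the data.} All indices $k,l,n$ are at least $n_0$, a large fixed integer. The symbol $o(1)$ denotes quantities which tend to zero as $n_0\to\infty$, uniformly in all other parameters. Put
\begin{gather*}
w_n=\frac1{n\log^2n},\qquad t_n=\sum_{k\ge n}w_k,\qquad a_n=10^{-n},\qquad s_n=\tfrac16a_{n+1}w_{n+1}w_n,\\
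U_n=1-\sum_{k\le n}w_k,\qquad V_n=\tfrac32-w_n-2\sum_{k<n}w_k,\qquad R_n=1-U_nt_n+\sum_{k>n}w_kt_k.
\end{gather*}
Then $R_{n+1}-R_n=U_nw_n$, $R_n\uparrow1$ and $R_{n_0}=1-o(1)$. Also $a_n^2=o(s_n)$ and $s_n=o(w_n)$. Take $\chi\in C_0^\infty((\frac14,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,2]$. Let
\[
G(r)=\sum_na_n\chi\Big(\frac{r-R_n}{s_n}\Big),
\]
and let $S$ be odd, with $S=G'$ on $(0,\infty)\setminus\{1\}$ and $S(1)=0$. The bumps are disjoint. The $n$-th has length at most $10^{-n}$, and $|S|\le Cn^2\log^4n$ on it. Since $n^2(\log^4n)10^{-n/(2p)}\le Cp^2\log^4(2p)$, the bound on $\|S\|_p$ follows.

For $N\ge n_0$ consider the following particles:
\begin{itemize}
\item a particle $\pa$ at $0$, with weight $\frac12$;
\item a particle $\pb$ at $1+\sum_{k>N}w_kt_k$, with weight $U_N-\frac12$;
\item for $n_0\le n\le N$, a particle $n$ at $R_n+V_nt_n$, with weight $w_n$, except that particle $N$ is moved to the left by $\iota s_N/2$.
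\end{itemize}
From left to right the order is $\pa,\pb,N,N-1,\dots,n_0$. As $N\to\infty$, the initial measures converge to a compactly supported limit which does not depend on $\iota$.

Take any solution with these data. For $j\ne\pa$ put $r_j=x_j-x_\pa$, $v_j=-\dot r_j$ and $g_j=m_\pa m_j/v_j$. The particles other than $\pa$ are within $o(1)$ of each other, so they exchange weight only with $\pa$. Thus
\begin{equation}\label{exch}
\dot m_j=g_j\frac d{dt}G(r_j),\qquad G(r_j(0))=0.
\end{equation}

\textbf{Step 2. The induction.} We claim that the first collisions are those of $N,N-1,\dots,n_0$ with $\pb$, one at a time, at times $\tau_n$ satisfying
\begin{equation}\label{ind}
|\tau_n-t_n|\le2s_n,\qquad |r_\pb(\tau_n)-R_n|\le2s_n,\qquad G(r_\pb(\tau_n))=\iota a_n.
\end{equation}
Assume this for all indices in $(n,N]$, and set $\tau_{N+1}=0$. Let $\tau$ be the first time after $\tau_{n+1}$ at which either a collision occurs or $r_\pb=R_n-s_n$.

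Up to time $\tau$, the distances $r_j\ge r_\pb$ meet only bumps of index at least $n$. So $G(r_j)\le a_n$, and $G(r_j)$ has variation $O(a_n)$. Since $v_j\ge m_\pa$, equation \eqref{exch} shows that each $\log m_j$, and hence $m_\pa$, has variation $O(a_n)$. It follows that $v_j\ge\frac13$, that $\tau=O(1)$, and that $\int_0^\tau G(r_j)\,dt=O(a_n^2)$. Also, the continuous part of the variation of $g_j$ is $O(a_nm_j(0))$.

The function $g_j$ jumps at $\tau_k$ only if $j$ takes part in that collision, in which case $G(r_j(\tau_k))=\iota a_k$. Denote the jump by $[g_j]_k$. Integrating \eqref{exch} by parts gives, for $t<\tau$,
\begin{equation}\label{normal}
m_j(t)-m_j(0)=g_j(t)G(r_j(t))-\iota\sum_{k\le N:\ \tau_k\le t}a_k[g_j]_k+O(a_n^2m_j(0)).
\end{equation}
Let $M$ be the weight of the cluster of $\pb$ just before $\tau_k$. Both $M$ and $m_\pa$ are $\frac12+o(1)$, so by \eqref{speed}
\begin{equation}\label{jump}
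\sum_{j\ne\pa}[g_j]_k=m_\pa\Big(\frac{M+m_k}{m_\pa+M+m_k}-\frac M{m_\pa+M}-\frac{m_k}{m_\pa+2M+m_k}\Big)=-\big(\tfrac1{12}+o(1)\big)w_k.
\end{equation}

For $k\le n$ we have $v_k=2-m_\pa-m_k-2\sum_{l<k}m_l$. Moreover, $1-v_\pb$ is the total weight of the numbered particles which have not yet joined $\pb$. Integrate these speeds, using \eqref{normal}, \eqref{jump} and conservation of weight. For $\tau_{n+1}\le t\le\tau$ we obtain
\begin{align}
r_\pb(t)&=R_n+U_n(t_n-t)+o(s_n),\label{rb}\\
r_n(t)&=R_n+V_n(t_n-t)-Y(t)+o(s_n),\label{rn}\\
r_k(t)-r_{k+1}(t)&=(V_k-U_k)w_k+(w_k+w_{k+1})(t_{k+1}-t)+O(s_n)\qquad(k<n).\label{gap}
\end{align}
Here $Y=\iota s_N/2$ if $n=N$, and otherwise
\[
Y(t)=\iota\sum_{n<k\le N}\big(\tfrac1{12}+o(1)\big)a_kw_k(t-\tau_k)\ge0.
\]

By \eqref{rb}, $\tau\le t_n+2s_n$. So $Y(\tau)=O(s_n)$, and the gaps \eqref{gap} are positive. If $r_\pb(\tau)=R_n-s_n$, then $\tau-t_n=(1+o(1))s_n$, and \eqref{rn} gives $r_n(\tau)<r_\pb(\tau)$, which is impossible. Hence $\tau=\tau_n$ is the time at which $n$ meets $\pb$. Equating \eqref{rb} and \eqref{rn} gives
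\[
t_n-\tau_n=2Y(\tau_n)+o(s_n),\qquad r_\pb(\tau_n)-R_n=2Y(\tau_n)+o(s_n).
\]
In particular $\tau_n-\tau_k=(1+o(1))(t_n-t_k)$ for $n<k\le N$. If $n<N$, then
\[
s_n\le\frac16\sum_{n<k\le N}a_kw_k(t_n-t_k)\le s_n\sum_{j\ge1}j10^{1-j}<\frac54s_n.
\]
In all cases $2Y(\tau_n)/s_n$ lies between $\iota-o(1)$ and $\frac54\iota+o(1)$. By the choice of $\chi$, this proves \eqref{ind}.

\textbf{Step 3. Conclusion.} After $\tau_{n_0}$ two clusters remain. At time $\frac12$ they are at $\frac14+o(1)$ and $\frac34+o(1)$, so that $G(r_\pb)=0$. The derivation of \eqref{normal} and \eqref{jump} applies up to this time with $n=n_0$, and gives
\[
m_\pa(\tfrac12)=\tfrac12-\iota\sum_{k\le N}\big(\tfrac1{12}+o(1)\big)a_kw_k+O(a_{n_0}^2).
\]
The values for $\iota=0$ and $\iota=1$ differ by at least $a_{n_0}w_{n_0}/20$, for every $N$. So the two sequences stay apart. The kernel satisfies \eqref{weakH}, and Proposition \ref{compact} gives two different weak solutions with the same initial datum.
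\end{proof}

\subsection{The exponent $\alpha$}

\begin{proof}[Proof of part 3]
\textbf{Step 1. The solutions.} For $S(x)=K/x$, the system \eqref{ode} is smooth between collisions, and the partial sums $\sum_{j\le k}m_j$ are nondecreasing and bounded. So the weights extend absolutely continuously to each collision time, and merging gives a global solution with nonnegative weights. The opinions stay in the convex hull of their initial positions. In particular, data supported in $[-1/N,0]$ give solutions converging to $\delta_0$ at all times.

Consider instead $x_i(0)=-1+i/N$ for $0\le i\le N$, with weights $1/(N\log N)$ for $i<N$ and the remaining weight at $0$. Write $\mu_t$ for the empirical measure. Again $\mu_0\to\delta_0$. We show that the mean of $\mu_2$ stays below a negative constant. Symmetrizing in \eqref{ode}, and testing with $1$-Lipschitz functions for the second relation, gives
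\begin{equation}\label{mean}
\frac d{dt}\sum_im_ix_i=-K\sum_{x_i<x_j}m_im_j,\qquad W_1(\mu_t,\mu_s)\le(1+K/2)|t-s|.
\end{equation}
Let $0<c<1/48$ be small, depending on $K$. If $\mu_t$ has no atom of mass greater than $1-c/2$, the derivative in \eqref{mean} is at most $-Kc/4$. It suffices to bound from below the measure of the set of such $t\in[0,2]$, uniformly for large $N$.

\textbf{Step 2. Good indices.} The quantity $\Theta_i(t)=\mu_t((-\infty,x_i(t)])$ is nondecreasing in $i$ and in $t$. With $v_{-1,0}=0$, put
\[
\phi_l=\int_0^2(m_l+v_{l-1,l})\mathbf 1_{\Theta_l\le c}\,dt.
\]
Since $v_{0,l}\le2\Theta_l$, we have $\sum_l\phi_l\le6c$. Call $i\le N/2$ \emph{good} if
\[
\sum_{l=j}^i\phi_l\le24c\,\frac{i-j+1}N\qquad\text{for all }j\le i.
\]
Working from right to left, we can cover the other indices $i\le N/2$ by disjoint intervals on which this inequality fails. Their total length is at most $N/4$, so at least $N/4$ indices are good.

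Suppose that $i$ is good, $t\le2$ and $\Theta_i(t)\le c$. Then $r_{ji}\ge(i-j)/(2N)$ on $[0,t]$ for all $j<i$. Summation by parts gives
\begin{equation}\label{loss}
\int_0^t\sum_{j<i}\frac{m_j}{r_{ji}}\,ds\le2N\sum_{j<i}\frac{\phi_j}{i-j}\le96c\,(1+\log N).
\end{equation}

Let $Z(t)$ be the average of the quantiles of $\mu_t$ over the levels in $[c/2,c]$. Then $Z(0)=0$ for large $N$, and $x_i<Z$ implies $\Theta_i\le c$. By \eqref{mean}, $Z-x_i$ is Lipschitz with constant $\Lambda=1+(2+K)/c$. For good $i$ it starts at a value at least $\frac12$. It vanishes by time $2$, since otherwise $\dot x_i\ge1-2c$ throughout and $x_i(2)>0$. Therefore the set
\[
I_i=\{t\in[0,2]:\ 0<Z(t)-x_i(t)\le1/(4N)\}
\]
has measure at least $1/(4N\Lambda)$ and lies in $[1/(4\Lambda),2]$. By the lower bound on $r_{ji}$, these sets are disjoint for different good $i$. Their union has measure at least $1/(16\Lambda)$.

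\textbf{Step 3. There is no heavy atom at these times.} Suppose that $i$ is good, $t\in I_i$, and $\mu_t$ has an atom of mass greater than $1-c/2$. This atom is at $Z(t)$. For $s\le t$ take a $W_1$-optimal coupling of $\mu_s$ and $\mu_t$. Let $\mu'$ be the part of $\mu_s$ which lies strictly to the right of $x_i(s)$ and is sent to the atom. Its mass is at least $1-2c$, and by \eqref{mean}
\[
\int(y-x_i(s))\,d\mu'(y)\le(2+K/2)(t-s)+1/N.
\]
The Cauchy--Schwarz inequality gives
\[
\sum_{x_j>x_i}\frac{m_j(s)}{r_{ij}(s)}\ge\frac{(1-2c)^2}{(2+K/2)(t-s)+1/N}.
\]
Integrating the equation for $\log m_i$ and using \eqref{loss}, we obtain
\[
0\ge\log m_i(t)\ge\Big(\frac{K(1-2c)^2}{2+K/2}-96Kc-1\Big)\log N-\log\log N-C(K,c).
\]
Since $K>4$, the bracket is positive for small $c$. This is a contradiction for large $N$. Hence the mean of $\mu_2$ is at most $-Kc/(64\Lambda)$. As $\mu_2$ is supported in $[-1,0]$, it stays away from $\delta_0$.
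\end{proof}

\end{document}
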